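\documentclass{jpsj2}
\title{Power and Product Forms of the Second Griffiths Inequality on the Nishimori Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
The averaged correlations $m_C=[\langle S_C\rangle]$ of an Ising spin glass are known to be nondecreasing along the Nishimori line. We strengthen this second Griffiths inequality, for $\pm J$, Gaussian and more general bond randomness. For any two points $\beta_1<\beta_2$ of the line, we prove that $m_C(\beta_2)\ge m_C(\beta_1)^{\theta}$ with $\theta<1$, and that $[\langle S_CS_D\rangle]_{\beta_2}\ge(m_C(\beta_1)m_D(\beta_1))^{\kappa}$. The exponents do not depend on the lattice, on its size, or on the sets $C$ and $D$. The second bound takes the place of the product form of the Griffiths inequality, which we show to be false for the $\pm J$ model. For $\pm J$ and Gaussian bonds we also prove two inequalities with optimal exponents in the regime of strong correlations. It follows that, in every dimension, the correlation length increases strictly along the line as long as it is finite.
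}

\kword{spin glass, Griffiths inequality, Nishimori line, gauge theory, correlation length, logarithmic Sobolev inequality}
\begin{document}
\maketitle

\section{Introduction}

For an Ising ferromagnet, the second Griffiths inequality$^{1)}$ reads
\begin{equation}
\langle S_CS_D\rangle\ge\langle S_C\rangle\langle S_D\rangle ,\label{gks}
\end{equation}
where $S_C=\prod_{i\in C}S_i$. It is used in two ways. It shows that correlations increase with the interactions, and it allows correlations to be chained, from a site $x$ to $y$ and from $y$ to $z$.

The first use has a counterpart for spin glasses on the Nishimori line.$^{2)}$ Let $m_C=[\langle S_C\rangle]$ be the configurational average of a correlation, and let $\beta_B$ be the local inverse temperature of a bond $B$. Along the line,
\begin{equation}
\frac{dm_C}{d\beta_B}\ge0 .\label{kit}
\end{equation}
Morita, Nishimori and Contucci$^{3)}$ proved this for Gaussian bonds, and Kitatani$^{4)}$ for a class of distributions which contains the $\pm J$ distribution. Inequalities of this type have been applied to error-correcting codes$^{5)}$ and extended to gauge glasses.$^{6)}$ In information theory they correspond to the ``less noisy'' order of channels.$^{7)}$ Related results compare the spin glass with percolation,$^{8)}$ or its entropy with that of an erasure model.$^{9)}$

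These developments leave two questions open. The first is by how much a correlation must increase. Inequality (\ref{kit}) does not exclude, for example, that the correlation length is constant on an interval of the line. Bounds based on the variance of $\langle S_C\rangle$, which are used in coding theory,$^{10)}$ are linear in $m_C$ and do not change a decay rate. The second question is whether correlations can be chained. The derivative in (\ref{kit}) is an average of a \emph{squared} truncated correlation, so it gives no information on $[\langle S_CS_D\rangle]-m_Cm_D$. This difference vanishes when $C$ and $D$ lie in independent parts of the system. We know of no earlier inequality which chains correlations in general.

We answer both questions. An arbitrarily small step along the line raises every correlation to a fixed power smaller than one. The averaged form of (\ref{gks}) is false, but a power of it holds after an arbitrarily small step. For $\pm J$ and Gaussian bonds we also find the optimal rate at which strong correlations approach unity. The models for these statements are Harris' inequality and the inequality $P_{p^\gamma}(E)\le P_p(E)^\gamma$, $\gamma\ge1$, for increasing events in percolation.$^{11)}$ The percolation proofs do not carry over, because $\langle S_C\rangle$ is neither positive nor monotonic as a function of the random interactions.

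\section{The Model and the Bond Randomness}

Let $V$ be a finite set of sites. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_AJ_AS_A ,
\end{equation}
where $A$ runs over a finite list of nonempty subsets of $V$, called bonds. A subset may occur several times in the list, and we then speak of parallel bonds. External fields and boundary spins fixed to $+1$ are special cases. We put $h_A=\beta_AJ_A$, so that the thermal average $\langle\cdots\rangle$ has the weight $\exp(\sum_Ah_AS_A)$. The $J_A$ are independent, and $[\cdots]$ is their average.

The distributions considered in Ref.~4 satisfy $P(-J)=e^{-2\beta J}P(J)$ and $\partial P/\partial\beta=(J-[J])P$ on the Nishimori line. They are therefore of the form
\begin{equation}
P_\beta(dJ)=\frac{e^{\beta J}q(dJ)}{M(\beta)},\qquad M(\beta)=\int e^{\beta J}q(dJ),\label{family}
\end{equation}
with a symmetric probability distribution $q$. We assume that $q$ is not concentrated at zero and that $M(\beta)$ is finite for all $\beta$. The $\pm J$ model has $M(\beta)=\cosh\beta J$. The Gaussian model with variance $\sigma_J^2$ has $M(\beta)=\exp(\beta^2\sigma_J^2/2)$.

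The proofs pass through distributions outside this family. We call the law $\nu$ of a coupling $h$ a \emph{Nishimori law} if $\nu(-dh)=e^{-2h}\nu(dh)$. Equivalently, given $|h|=r>0$, the sign of $h$ has mean $\tanh r$. The law of $\beta J$ under (\ref{family}) is an example. We write $b_L$ for the Nishimori law on the two points $\pm L$. Mixtures and convolutions of Nishimori laws are Nishimori laws, and two parallel bonds act as one bond with the convolved law. Every coupling $h_A$ below has a Nishimori law $\nu_A$.

We need two known properties, which are derived in Appendix A. For a spin configuration $\sigma$, let $(\sigma h)_A=\sigma_Ah_A$ be the gauge transform of the couplings. The first property is the gauge identity
\begin{equation}
[\Phi(h)]=[\langle\Phi(Sh)\rangle],\label{gauge}
\end{equation}
valid for any integrable function $\Phi$.

For the second property, fix a bond $B$ and mark by a prime the averages in the system without $B$. Put $a=\langle S_B\rangle'$ and $\Gamma=\langle S_BS_C\rangle'-\langle S_B\rangle'\langle S_C\rangle'$. Then eq.~(44) of Ref.~4 can be written as
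\begin{equation}
m_C=[\langle S_C\rangle']'+[\Gamma^2\varphi_{\nu_B}(a^2)]',\qquad
\varphi_\nu(y)=\int\frac{\tanh^2h}{1-y\tanh^2h}\,\nu(dh).\label{cavity}
\end{equation}
We write $\nu\preceq\tilde\nu$ if $\varphi_\nu\le\varphi_{\tilde\nu}$ on $[0,1]$. This is the less noisy order.$^{7)}$ By (\ref{cavity}), no correlation decreases when the law of a bond is raised in this order. Every Nishimori law supported in $[-L,L]$ satisfies $\nu\preceq b_L$.

\section{The inequalities on the Nishimori line}

Our main result concerns systems in which all bonds have the distribution (\ref{family}) with a common $\beta$.

\medskip\noindent
\textbf{Theorem 1.} \emph{Fix $q$ and $0<\beta_1<\beta_2$. There is a number $\varepsilon\in(0,1)$, depending only on $q$, $\beta_1$ and $\beta_2$, such that for every system and all $C,D\subset V$}
\begin{equation}
[\langle S_C\rangle]_{\beta_2}\ge[\langle S_C\rangle]_{\beta_1}^{\,\theta},\qquad
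\theta=\frac{\log(\varepsilon/2)}{\log(\varepsilon/2)+\log(1-\varepsilon/2)}<1,\label{power}
\end{equation}
\emph{and}
\begin{equation}
[\langle S_CS_D\rangle]_{\beta_2}\ge\left([\langle S_C\rangle]_{\beta_1}[\langle S_D\rangle]_{\beta_1}\right)^{\kappa},\qquad
\kappa=\frac{\pi}{\varepsilon}+\frac12 .\label{product}
\end{equation}
\emph{The same holds if each bond takes its $q$ from a fixed finite list.}

\medskip
We call (\ref{power}) the power inequality and (\ref{product}) the product inequality. For the $\pm J$ model one may take
\begin{equation}
\varepsilon=\frac{\tanh^2\beta_2J-\tanh^2\beta_1J}{2\sinh^22L},\qquad L=\max(1,\beta_1J).
\end{equation}

The product inequality cannot be replaced by the literal analogue of (\ref{gks}). In Appendix C we give a planar graph on which the $\pm J$ model has, at a point of the Nishimori line,
\begin{equation}
[\langle S_1S_3\rangle]<[\langle S_1S_0\rangle]\,[\langle S_0S_3\rangle].\label{counter}
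\end{equation}
By continuity, $\kappa=1$ is also impossible in (\ref{product}) for this model when $\beta_2$ is slightly larger than $\beta_1$.

Theorem 1 is most useful when the correlations are small. For correlations close to unity we consider $1-m_C$ and
\begin{equation}
R_C=\left[\sqrt{1-\langle S_C\rangle^2}\right].
\end{equation}
In coding theory $R_C$ is called the Bhattacharyya parameter.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let every bond be of $\pm J$ or Gaussian type, with its own strength and its own function $M_A$. Let $C$ be nonempty and $\gamma\ge1$. Consider two sets of positive local inverse temperatures, $\{\beta_A^{(1)}\}$ and $\{\beta_A^{(2)}\}$, both on the Nishimori line. If $\beta_A^{(2)}\ge\gamma\beta_A^{(1)}$ for all $A$, then}
\begin{equation}
1-m_C^{(2)}\le\bigl(1-m_C^{(1)}\bigr)^{\gamma}.\label{mmse}
\end{equation}
\emph{If $M_A(\beta_A^{(2)})\ge M_A(\beta_A^{(1)})^\gamma$ for all $A$, then}
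\begin{equation}
R_C^{(2)}\le\bigl(R_C^{(1)}\bigr)^{\gamma}.\label{bhat}
\end{equation}

Neither exponent can be increased. For (\ref{mmse}), take a single $\pm J$ bond, for which $1-m_C=\cosh^{-2}\beta J$, and let $\beta\to\infty$. For (\ref{bhat}), take a system in which every bond is the set $C$. Then $R_C=\prod_AM_A(\beta_A)^{-1}$, and equality in the hypothesis gives equality in (\ref{bhat}). At a common $\beta$, ineq.~(\ref{mmse}) replaces (\ref{kit}) by
\begin{equation}
\beta\frac{dm_C}{d\beta}\ge(1-m_C)\log\frac1{1-m_C}.
\end{equation}

The proofs of (\ref{power}) and (\ref{product}) share three steps, which we describe now.

\subsection{Trial functions}

Call a function $g$ of the couplings \emph{$C$-covariant} if $g(\sigma h)=\sigma_Cg(h)$ for every $\sigma$. The thermal average $f_C(h)=\langle S_C\rangle$ is $C$-covariant. By (\ref{gauge}), a bounded $C$-covariant function satisfies $[g]=[gf_C]$. In particular $m_C=[f_C^2]$, and the Schwarz inequality gives
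\begin{equation}
[g]^2\le m_C\,[g^2].\label{trial}
\end{equation}
Thus any covariant function gives a lower bound on $m_C$.

The product of a $C$-covariant and a $D$-covariant function is $CD$-covariant. Here $CD$ denotes the symmetric difference of the two sets, so that $S_{CD}=S_CS_D$.

\subsection{The reduction to a small density of strong bonds}

Let $\nu_1$ and $\nu_2$ be the laws of a coupling at $\beta_1$ and $\beta_2$. In Appendix B we find $L\ge1$, $\varepsilon\in(0,1)$ and a Nishimori law $\hat\nu$ supported in $[-L,L]$ such that
\begin{equation}
\nu_1\preceq\hat\nu,\qquad \nu^\sharp\equiv(1-\varepsilon)\hat\nu+\varepsilon b_{2L}\preceq\nu_2 .\label{sandwich}
\end{equation}
It is therefore enough to prove Theorem 1 with $\hat\nu$ in place of $\nu_1$ and $\nu^\sharp$ in place of $\nu_2$. From here to the end of \S5, the couplings $h$ and the correlations $m_C$ belong to the system with law $\hat\nu$, and $m_C^\sharp$ belongs to the system with law $\nu^\sharp$. The arguments allow $\hat\nu$ to depend on the bond.

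For a set $X$ of bonds we define two modified systems. In the \emph{strengthened} system, the bonds of $X$ have the law $b_{2L}$. In the \emph{doubled} system, each $A\in X$ receives a parallel bond whose coupling $\tilde h_A$ is an independent copy of $h_A$. Let $m_C^{\rm s}(X)$ and $m_C^{\rm d}(X)$ be their correlations.

Let $X$ contain each bond independently with probability $p\le\varepsilon$, and write ${\rm E}_X$ for the average over $X$. Both $\hat\nu$ and $\hat\nu*\hat\nu$ are below $b_{2L}$ in the order $\preceq$. Hence
\begin{equation}
{\rm E}_X\,m_C^{\rm d}(X)\le{\rm E}_X\,m_C^{\rm s}(X)\le m_C^\sharp .\label{sprinkle}
\end{equation}

\subsection{The orthogonal decomposition}

Let $\Pi_A$ be the operator which averages over $h_A$. A bounded function $u(h)$ has the orthogonal decomposition$^{12)}$
\begin{equation}
u=\sum_Tu_T,\qquad u_T=\prod_{A\in T}(1-\Pi_A)\prod_{A\notin T}\Pi_A\,u ,
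\end{equation}
where $T$ runs over the sets of bonds and $u_\emptyset=[u]$. Let $h^N$ be obtained from $h$ by replacing $h_A$ with $\tilde h_A$ for all $A\in N$. Averaging first over these entries, we have for any two such functions
\begin{equation}
[u(h)\,v(h^N)]=\sum_{T:\,T\cap N=\emptyset}[u_Tv_T].\label{resample}
\end{equation}

\section{The proof of the power inequality}

We may assume $m_C>0$. Write $f=f_C$ and define
\begin{equation}
G(z)=\frac1{m_C}\sum_Tz^{|T|}[f_T^2].
\end{equation}
Since $[f^2]=m_C$, this is the generating function of a probability distribution for $|T|$. We derive two lower bounds on $m_C^\sharp$. The first is effective when $|T|$ is typically large, and the second when it is typically small. In this section $X$ has density $\varepsilon$.

\subsection{The bound from doubled bonds}

In the doubled system take the $C$-covariant trial function
\begin{equation}
g=2^{-|X|}\sum_{N\subset X}f(h^N).
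\end{equation}
Its mean is $m_C$. The pair $(h^N,h^{N'})$ has the same law as $(h,h^{N''})$, where $N''$ is the symmetric difference of $N$ and $N'$. If $N$ and $N'$ are independent uniform subsets of $X$, then $N''$ is uniform too. So (\ref{resample}) gives
\begin{equation}
[g^2]=\sum_T2^{-|T\cap X|}[f_T^2],\qquad {\rm E}_X[g^2]=m_C\,G(1-\varepsilon/2).
\end{equation}
By (\ref{sprinkle}), (\ref{trial}) and the convexity of $1/x$,
\begin{equation}
m_C^\sharp\ge{\rm E}_X\frac{m_C^2}{[g^2]}\ge\frac{m_C}{G(1-\varepsilon/2)} .\label{bound1}
\end{equation}

\subsection{The bound from strengthened bonds}

For $A\in X$ we realize the coupling as a product of two independent variables,
\begin{equation}
h_A=s_AW_A .
\end{equation}
The variable $s_A=\pm1$ has mean $t_*=\tanh2L$. The modulus $|W_A|$ has the law of $|h_A|$, and given $|W_A|=r>0$ the sign of $W_A$ has mean $\tanh r/t_*$. This is possible because $r\le L$, and the product has the law $\hat\nu$.

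Fix $W=(W_A)_{A\in X}$. The variables $2Ls_A$ for $A\in X$, together with $h_A$ for $A\notin X$, are the couplings of the strengthened system. As a function of them, $f$ is $C$-covariant. Let $[\,\cdot\,|W]$ denote the average at fixed $W$. Then (\ref{trial}) gives $[f|W]^2\le m_C^{\rm s}(X)[f^2|W]$. The factor $m_C^{\rm s}(X)$ does not depend on $W$, and so
\begin{equation}
\bigl[\,[f|W]^2\bigr]\le m_C^{\rm s}(X)\,m_C .\label{upper}
\end{equation}
Bounding a conditional mean in order to control the components of low degree is in the spirit of Schramm and Steif.$^{13)}$ Here the gauge symmetry takes the place of their exploration algorithm.

We next bound the left side from below. Consider one bond, and define a positive operator $Q_A$ on functions $u(h_A)$ by $[u\,Q_Au]=[\,[u|W_A]^2]$. Given $|h_A|=r>0$, we can write $u=c_0(r)+c_1(r)({\rm sgn}\,h_A-\tanh r)$, and then
\begin{equation}
[u|W_A]=c_0(r)+c_1(r)(t_*\,{\rm sgn}\,W_A-\tanh r).
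\end{equation}
At fixed $r$, the second moments of $u$ and of $[u|W_A]$ are $c_0^2+c_1^2(1-\tanh^2r)$ and $c_0^2+c_1^2(t_*^2-\tanh^2r)$. At $r=0$ the two functions coincide. Since $r\le L$ and $L\ge1$,
\begin{equation}
\frac{t_*^2-\tanh^2r}{1-\tanh^2r}=1-\frac{\cosh^2r}{\cosh^22L}\ge\frac12 .
\end{equation}
Thus $Q_A\ge1/2$. The operator $Q_A$ is self-adjoint and fixes the constants, so $Q_A\ge\Pi_A+(1-\Pi_A)/2$.

The pairs $(h_A,W_A)$ are independent. The left side of (\ref{upper}) is therefore the quadratic form of $\bigotimes_{A\in X}Q_A\otimes\bigotimes_{A\notin X}\Pi_A$, evaluated at $f$. Inequalities between positive operators are preserved by tensor products, and hence
\begin{equation}
\bigl[\,[f|W]^2\bigr]\ge\sum_{T\subset X}2^{-|T|}[f_T^2].
\end{equation}
The average of the right side over $X$ is $m_CG(\varepsilon/2)$. With (\ref{upper}) and (\ref{sprinkle}), we obtain
\begin{equation}
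m_C^\sharp\ge G(\varepsilon/2).\label{bound2}
\end{equation}

\subsection{The combination of the two bounds}

Put $k=\log(\varepsilon/2)/\log(1-\varepsilon/2)\ge1$. Jensen's inequality gives $G(\varepsilon/2)\ge G(1-\varepsilon/2)^k$. By (\ref{bound2}) and (\ref{bound1}),
\begin{equation}
m_C^\sharp\ge G(1-\varepsilon/2)^k\ge\bigl(m_C/m_C^\sharp\bigr)^k .
\end{equation}
Therefore $m_C^\sharp\ge m_C^{k/(k+1)}$. Since $k/(k+1)=\theta$, this proves (\ref{power}).

\section{The proof of the product inequality}

Put $\mu=\sqrt{m_Cm_D}$, which we may assume to be positive, and define the polynomial
\begin{equation}
F(z)=\sum_Tz^{|T|}\,[(f_C)_T(f_D)_T].
\end{equation}
The Schwarz inequality shows that
\begin{equation}
F(0)=\mu^2,\qquad |F(z)|\le\mu\quad\mbox{for complex } |z|\le1 .\label{disc}
\end{equation}
For nonnegative functions, $F(z)$ could be bounded from below by reverse hypercontractivity.$^{14)}$ Our functions change sign, and we use analyticity instead.

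\subsection{The trial function}

Let $z\in[1-\varepsilon,1]$, and let $X$ have density $1-z$. In the doubled system take
\begin{equation}
g=f_C(h)\,f_D(h^X),
\end{equation}
which is $CD$-covariant. By (\ref{resample}), ${\rm E}_X[g]=F(z)$. Since $|f_C|\le1$ and $|f_D|\le1$, we also have
\begin{equation}
[g^2]\le[f_C^4]^{1/2}[f_D^4]^{1/2}\le\mu .
\end{equation}
Now (\ref{trial}), the concavity of the square root and (\ref{sprinkle}) give
\begin{equation}
|F(z)|\le{\rm E}_X\sqrt{\mu\,m_{CD}^{\rm d}(X)}\le\sqrt{\mu\,m_{CD}^\sharp}\qquad(1-\varepsilon\le z\le1).\label{slit}
\end{equation}

\subsection{The analytic continuation}

We apply the two-constants theorem.$^{15)}$ It states that if a polynomial is bounded in modulus by $\mu$ on the unit disc and by $\mu_1$ on the segment $[1-\varepsilon,1]$, then its modulus at $0$ is at most $\mu^{1-\omega}\mu_1^{\omega}$. Here $\omega$ is the harmonic measure of the segment, seen from $0$, in the disc slit along the segment. Estimates of this kind are standard for polynomials with bounded coefficients.$^{16)}$

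To compute $\omega$, put $\rho=\varepsilon/(2-\varepsilon)$. The map
\begin{equation}
z\mapsto\sqrt{\left(\frac{1-z}{1+z}\right)^2-\rho^2}
\end{equation}
takes the slit disc conformally onto the right half-plane. It sends the two sides of the slit to the interval $[-i\rho,i\rho]$, and the origin to $\sqrt{1-\rho^2}$. Seen from this point, the interval subtends the angle $2\arcsin\rho$. Thus
\begin{equation}
\omega=\frac2\pi\arcsin\rho\ge\frac\varepsilon\pi .
\end{equation}
From (\ref{disc}) and (\ref{slit}) we obtain $\mu^2\le\mu^{1-\omega}(\mu\,m_{CD}^\sharp)^{\omega/2}$, that is,
\begin{equation}
m_{CD}^\sharp\ge(m_Cm_D)^{1/\omega+1/2}.
\end{equation}
Since $m_Cm_D\le1$ and $1/\omega\le\pi/\varepsilon$, this proves (\ref{product}) and completes the proof of Theorem 1.

\section{The proof of the inequalities for $\pm J$ and Gaussian bonds}

We first treat $\pm J$ bonds. Write $h_A=K_A\eta_A$, where $K_A>0$ and $\eta_A=\pm1$ has mean $\tanh K_A$. For a positive function $u$, let ${\rm Ent}(u)=[u\log u]-[u]\log[u]$. Let ${\rm Ent}_B$ and ${\rm Var}_B$ be the entropy and the variance with respect to $\eta_B$ alone. We use two standard facts:$^{17)}$
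\begin{equation}
{\rm Ent}(u)\le\sum_B[{\rm Ent}_B(u)],\qquad
{\rm Ent}_B(u^2)\le\frac{2K_B}{\tanh K_B}{\rm Var}_B(u).\label{lsi}
\end{equation}
The first is the subadditivity of entropy. The second is the logarithmic Sobolev inequality on two points, whose constant $\log((1-p)/p)/(1-2p)$ equals $2K_B/\tanh K_B$ when $p$ is the probability of $\eta_B=-1$. Such inequalities are familiar tools for threshold phenomena.$^{18)}$

We write $f=\langle S_C\rangle$. When a bond $B$ is fixed, we write $K=K_B$, $\eta=\eta_B$ and $t=\tanh K$.

\subsection{The inequality for $1-m_C$}

With the notation of (\ref{cavity}), $f=\langle S_C\rangle'+\eta t\Gamma/(1+\eta ta)$. Computing the variance over $\eta$, and differentiating (\ref{cavity}), we find
\begin{equation}
[{\rm Var}_B(f)]=\left[\frac{(1-t^2)t^2\Gamma^2}{(1-t^2a^2)^2}\right]'=\frac t2\,\frac{\partial m_C}{\partial K}.
\end{equation}
So (\ref{lsi}) gives ${\rm Ent}((1-f)^2)\le\sum_BK_B\,\partial m_C/\partial K_B$.

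On the other hand, $[(1-f)^2]=1-m_C$, and the gauge identity gives
\begin{equation}
[(1-f)^2\log(1-f)^2]=\bigl[(1-f^2)\{(1-f)\log(1-f)+(1+f)\log(1+f)\}\bigr]\ge0 .
\end{equation}
Hence
\begin{equation}
\sum_BK_B\frac{\partial m_C}{\partial K_B}\ge-(1-m_C)\log(1-m_C).
\end{equation}
Along the ray $K_A=sK_A^{(1)}$, the function $y(s)=-\log(1-m_C)$ thus satisfies $s\,dy/ds\ge y$. Therefore $y(\gamma)\ge\gamma y(1)$. Together with (\ref{kit}), this proves (\ref{mmse}).

\subsection{The inequality for $R_C$}

Let $p_\pm=(1\pm f)/2$ and $g=\sqrt{p_-/p_+}$. The gauge transformation $\sigma$ sends $g$ to $g^{\sigma_C}$. Since $p_+g=p_-/g=\sqrt{p_+p_-}$, eq.~(\ref{gauge}) gives $[g]=R_C$ and $[g\log g]=0$. Thus
\begin{equation}
-R_C\log R_C={\rm Ent}(g)\le\sum_B[{\rm Ent}_B(g)].\label{entR}
\end{equation}
We compare each term on the right with a derivative of $R_C$.

In the system without $B$, let $p'_\pm$ be the probability of $S_C=\pm1$, and let $a_\pm$ be the conditional mean of $S_B$ given $S_C=\pm1$. Define
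\begin{equation}
\tanh\alpha_\pm=ta_\pm,\qquad w_\pm=\frac{p'_\pm}{\cosh\alpha_\pm},\qquad
u=\frac{\alpha_++\alpha_-}2,\qquad v=\frac{\alpha_+-\alpha_-}2 .
\end{equation}
Then $|v|\le K$. From $1+\eta ta_\pm=e^{\eta\alpha_\pm}/\cosh\alpha_\pm$ we get
\begin{equation}
g=\sqrt{w_-/w_+}\;e^{-\eta v}.
\end{equation}

Consider a gauge transformation of the system without $B$, with $\sigma_C=c$ and $\sigma_B=s$. It sends $w_\pm$ to $w_{\pm c}$ and $v$ to $scv$. The thermal probability of the values $(c,s)$ is
\begin{equation}
p'_c\,\frac{1+sa_c}2=\frac{w_c}2\left(\cosh\alpha_c+\frac st\sinh\alpha_c\right).
\end{equation}
We insert this in (\ref{gauge}) and sum over $c$ at fixed $sc$. For any continuous function $\chi$, the result is
\begin{equation}
\left[\sqrt{w_-/w_+}\,\chi(v)\right]'
=\left[\Omega\,\frac{\sinh(K+v)\chi(v)+\sinh(K-v)\chi(-v)}{2\sinh K}\right]',\label{symm}
\end{equation}
where $\Omega=2\sqrt{w_+w_-}\cosh u$.

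The mean of $e^{-\eta v}$ over $\eta$ is $n(v)=\cosh(K-v)/\cosh K$. For $\chi=n$ the fraction in (\ref{symm}) equals one, so $R_C=[\Omega]'$. Since $t\,\partial\alpha_\pm/\partial t=\sinh\alpha_\pm\cosh\alpha_\pm$,
\begin{eqnarray}
t\frac{\partial\log\Omega}{\partial t}
&=&\frac{\tanh u}4(\sinh2\alpha_++\sinh2\alpha_-)-\frac12(\sinh^2\alpha_++\sinh^2\alpha_-)\nonumber\\
&=&\sinh^2u\cosh2v-\frac12(\cosh2u\cosh2v-1)=-\sinh^2v .
\end{eqnarray}
In terms of the variable $\ell_B=\log\cosh K$, this gives
\begin{equation}
-\ell_B\frac{\partial R_C}{\partial\ell_B}=\frac{\log\cosh K}{\sinh^2K}\,[\Omega\sinh^2v]'\ge0 .\label{derR}
\end{equation}

Next take for $\chi$ the entropy of $e^{-\eta v}$ over $\eta$, namely
\begin{equation}
\chi(v)=-v\,\frac{\sinh(K-v)}{\cosh K}-n(v)\log n(v).
\end{equation}
The contributions of the first term cancel in (\ref{symm}). For the second term we use $2\sinh(K\pm v)\cosh(K\mp v)=\sinh2K\pm\sinh2v$. We obtain $[{\rm Ent}_B(g)]=[\Omega\,\Psi(v)]'$, with
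\begin{equation}
\Psi(v)=\frac{\sinh2v}{\sinh2K}\,{\rm artanh}(t\tanh v)-\frac12\log\left(1+\frac{\sinh^2v}{\cosh^2K}\right).
\end{equation}
This function is even, and $\Psi(K)=\log\cosh K$. Moreover,
\begin{equation}
\frac{\Psi(v)}{\sinh^2v}=\frac2{\sinh2K}\,\frac{{\rm artanh}(t\tanh v)}{\tanh v}
-\frac{\log(1+\sinh^2v/\cosh^2K)}{2\sinh^2v}.
\end{equation}
The right side increases with $|v|$, because ${\rm artanh}(x)/x$ increases and $\log(1+x)/x$ decreases for $x>0$. As $|v|\le K$, it is at most $\log\cosh K/\sinh^2K$.

By (\ref{derR}), therefore, $[{\rm Ent}_B(g)]\le-\ell_B\,\partial R_C/\partial\ell_B$, and (\ref{entR}) becomes
\begin{equation}
\sum_B\ell_B\frac{\partial(-\log R_C)}{\partial\ell_B}\ge-\log R_C .
\end{equation}
We integrate along the ray $\ell_A=s\ell_A^{(1)}$ as in \S6.1, and then use the monotonicity in (\ref{derR}). Since $\ell_A=\log M_A(\beta_A)$, this proves (\ref{bhat}) for $\pm J$ bonds.

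\subsection{Gaussian bonds}

A Gaussian coupling on the Nishimori line has equal mean and variance, $\lambda=\beta^2\sigma_J^2=2\log M(\beta)$. Replace it by $N$ parallel $\pm J$ bonds of strength $K$. We choose $NK^2=\lambda$ for (\ref{mmse}), and $N\log\cosh K=\lambda/2$ for (\ref{bhat}). In each case the hypothesis of Theorem 2 passes to the new bonds.

By the central limit theorem, the sum of the $N$ couplings converges in law to the Gaussian coupling as $N\to\infty$. Both $m_C$ and $R_C$ are averages of bounded continuous functions of the couplings, so the inequalities hold in the limit. This completes the proof of Theorem 2.

The Gaussian case of (\ref{bhat}) can also be obtained by splitting each bond into independent parts and applying Finner's inequality to likelihood ratios, as Pfister does for Reed--Muller codes.$^{19)}$ That route is not available for a $\pm J$ bond, which cannot be split in this way.

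\section{Summary and discussion}

We have strengthened the second Griffiths inequality on the Nishimori line to the power inequality (\ref{power}) and the product inequality (\ref{product}), and we have shown that the literal product form fails. For $\pm J$ and Gaussian bonds we have also proved (\ref{mmse}) and (\ref{bhat}), whose exponents are optimal. None of the exponents depends on the volume, so all these inequalities pass to the thermodynamic limit.

We list some consequences for the nearest-neighbor model on ${\bf Z}^d$. Let $\tau_\beta(x)=[\langle S_0S_x\rangle]$ in the infinite-volume limit with free boundary conditions, which exists by monotonicity.$^{3,4)}$ Define the correlation length by
\begin{equation}
\frac1{\xi(\beta)}=\liminf_{|x|\to\infty}\frac{-\log\tau_\beta(x)}{|x|}.
\end{equation}
It is positive for $\beta>0$, as one sees by keeping only the bonds of a shortest path. The power inequality gives
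\begin{equation}
\xi(\beta_2)\ge\xi(\beta_1)/\theta .
\end{equation}
So $\xi$ is strictly increasing wherever it is finite, in every dimension.

The same argument applies to any decay law. If $\tau_{\beta_1}(x)=|x|^{-\zeta+o(1)}$ with $\zeta>0$, then $\tau_{\beta_2}(x)\ge|x|^{-\theta\zeta+o(1)}$. A given decay exponent can thus occur at no more than one point of the line. Likewise, the string tension of the averaged Wilson loop in the random-plaquette gauge model decreases strictly while it is positive.

The product inequality compares different directions. Let $e$ be the first unit vector, and let $x$ have first coordinate $n$. Reflection in the plane through $x$ normal to $e$ gives $[\langle S_xS_{2ne}\rangle]=\tau_\beta(x)$. Hence
\begin{equation}
\tau_{\beta_1}(x)\le\tau_{\beta_2}(2ne)^{1/(2\kappa)} .
\end{equation}
By lattice symmetry we may take for $n$ the largest modulus of a coordinate of $x$. Exponential decay along one axis therefore implies exponential decay in all directions at every smaller $\beta$.

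Inequality (\ref{bhat}) concerns domain walls. Merge the top face of a box into one spin and the bottom face into another, and let $C$ consist of these two spins. Then $R_C=[e^{-\Delta F/2}]$, where $\Delta F$ is the domain-wall free energy in units of the temperature. For the $\pm J$ model, the surface tension defined by $-\log R_C$, divided by $\log\cosh\beta J$, is nondecreasing along the line.

The exponents of Theorem 1 are not claimed to be optimal. For bounded interactions and small $\delta=\beta_2-\beta_1$, our $\varepsilon$ is of order $\delta$, so that $1-\theta$ is of order $\delta/\log(1/\delta)$. A single bond shows that $1-\theta$ cannot exceed order $\delta$, and we have not closed this logarithmic gap.

For large steps one may take $\kappa=1$. Indeed, double all the bonds and use the trial function $g=f_C(h)f_D(\tilde h)$, for which $[g]=[g^2]=m_Cm_D$. This gives (\ref{product}) with $\kappa=1$ for $\beta_2\ge2\beta_1$ in the $\pm J$ model, and for $\beta_2\ge\sqrt2\beta_1$ in the Gaussian model. We do not know whether some finite $\kappa$ works at $\beta_2=\beta_1$, or whether an example like (\ref{counter}) exists for Gaussian bonds.

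\appendix
\section{Derivation of eqs. (\ref{gauge}) and (\ref{cavity})}

A Nishimori law has the form $\nu_A(dh)=e^h\lambda_A(dh)$ with $\lambda_A$ symmetric. The product measure $\lambda=\prod_A\lambda_A$ is gauge invariant. Let $Z(h)$ be the partition function. Changing variables from $h$ to $Sh$ and averaging over $S$, we have
\begin{equation}
[\Phi]=2^{-|V|}\int\lambda(dh)\sum_Se^{\sum_Ah_AS_A}\Phi(Sh)=2^{-|V|}\int\lambda(dh)\,Z(h)\,\langle\Phi(Sh)\rangle .\label{planted}
\end{equation}
The function $\langle\Phi(Sh)\rangle$ is gauge invariant. Applying (\ref{planted}) to it gives the same right side, which proves (\ref{gauge}).

For (\ref{cavity}), put $t=\tanh h_B$. Then $\langle S_C\rangle=\langle S_C\rangle'+t\Gamma/(1+ta)$. The average of the last term over the sign of $h_B$ is
\begin{equation}
\frac{t^2\,\Gamma\,(1-a)}{1-t^2a^2}.
\end{equation}
A gauge transformation of the other bonds sends $\Gamma$ to $\sigma_B\sigma_C\Gamma$ and $a$ to $\sigma_Ba$. Since $\langle S_BS_C(1-S_Ba)\rangle'=\Gamma$, eq.~(\ref{gauge}) for the system without $B$ replaces $\Gamma(1-a)$ by $\Gamma^2$. This gives (\ref{cavity}).

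\section{Derivation of ineq. (\ref{sandwich})}

Write the integrand of $\varphi_\nu(y)$ as
\begin{equation}
\psi_y(h)=\frac{\tanh^2h}{1-y\tanh^2h}=\frac{\sinh^2h}{1+(1-y)\sinh^2h}.
\end{equation}
As a function of $\tanh^2h$ it has slope at least one. As a function of $\sinh^2h$ it is concave, and it is at most $\sinh^2h$.

The law of $|J|$ at $\beta_2$ has a density proportional to $\cosh\beta_2|J|/\cosh\beta_1|J|$ with respect to its law at $\beta_1$. This density is increasing, so the average of an increasing function of $|J|$ is at least as large at $\beta_2$ as at $\beta_1$. Hence, for all $y\in[0,1]$,
\begin{equation}
\varphi_{\nu_2}(y)-\varphi_{\nu_1}(y)\ge\Delta\equiv\int(\tanh^2\beta_2J-\tanh^2\beta_1J)\,P_{\beta_1}(dJ)>0 .
\end{equation}

Since $M(3\beta_1)$ is finite, we can choose $\Lambda$ with $\int_{|h|>\Lambda}\sinh^2h\,\nu_1(dh)\le\Delta/2$. If the set $\{|h|>\Lambda\}$ has no mass, put $\hat\nu=\nu_1$ and $r=0$. Otherwise, define $r>0$ so that $\sinh^2r$ is the conditional mean of $\sinh^2h$ on this set. We then obtain $\hat\nu$ by replacing the part of $\nu_1$ on this set with the same mass of $b_r$. Concavity and the bound $\psi_y\le\sinh^2h$ give
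\begin{equation}
\varphi_{\nu_1}\le\varphi_{\hat\nu}\le\varphi_{\nu_1}+\Delta/2 .
\end{equation}
Now put
\begin{equation}
L=\max(1,\Lambda,r),\qquad\varepsilon=\frac{\Delta}{2\sinh^22L}.
\end{equation}
Then $\varphi_{\nu^\sharp}\le\varphi_{\hat\nu}+\varepsilon\sinh^22L\le\varphi_{\nu_1}+\Delta\le\varphi_{\nu_2}$, which proves (\ref{sandwich}). For a finite list of distributions $q$, we use the smallest $\Delta$ and then the largest $L$.

\section{Derivation of ineq. (\ref{counter})}

Take four spins $0,1,2,3$. The bonds $01$, $02$ and $03$ are $\pm J$ bonds with $\tanh^2K=x$. The bonds $12$ and $23$ are $\pm J$ bonds with $\tanh K=1/2$.

By (\ref{planted}), the configurational average of a gauge-invariant function equals its average over uniform signs with the weight $\hat Z=2^{-4}\sum_S\prod_A(1+S_A\tanh h_A)$. We choose the gauge in which the three bonds at spin $0$ are positive. The values $t_1=\tanh h_{12}$ and $t_2=\tanh h_{23}$ are then $\pm1/2$ with uniform signs, and we denote the average over these four choices by a bar. Summing over the spins gives
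\begin{eqnarray}
\hat Z&=&1+x(t_1+t_2+t_1t_2),\nonumber\\
\hat Z\langle S_1S_3\rangle&=&\hat Z-(1-x)(1-t_1t_2),\\
\hat Z\langle S_0S_1\rangle&=&\sqrt x\,\{\hat Z+(1-x)t_1(1+t_2)\}.\nonumber
\end{eqnarray}
Using $m_C=[\langle S_C\rangle^2]$ and the symmetry between spins $1$ and $3$, we find
\begin{equation}
[\langle S_1S_3\rangle]=2x-1+(1-x)^2U_1,\qquad
[\langle S_0S_1\rangle]=[\langle S_0S_3\rangle]=x\{1+(1-x)^2U_2\},
\end{equation}
where
\begin{eqnarray}
U_1&=&\overline{(1-t_1t_2)^2/\hat Z}=\frac1{16}\left(\frac9{4+5x}+\frac9{4-3x}+\frac{50}{4-x}\right),\nonumber\\
U_2&=&\overline{t_1^2(1+t_2)^2/\hat Z}=\frac1{16}\left(\frac9{4+5x}+\frac1{4-3x}+\frac{10}{4-x}\right).
\end{eqnarray}
It follows that
\begin{equation}
[\langle S_1S_3\rangle]-[\langle S_0S_1\rangle][\langle S_0S_3\rangle]\le(1-x)^2(U_1-1-2x^2U_2).
\end{equation}
Let $0.898\le x\le0.9$. Bounding each fraction at the appropriate endpoint gives $U_1<1.5071$ and $U_2>0.3155$, so that $2x^2U_2>0.5088$. The right side is therefore negative.

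Finally, the value $x=2^{-2/13}$ lies in this interval. For this value, a chain of 13 bonds with $\tanh K=\sqrt x$ is equivalent to one Nishimori bond with $\tanh K=1/2$. Replacing $12$ and $23$ by such chains, we obtain (\ref{counter}) for the ordinary $\pm J$ model, with all bonds of equal strength, on a planar graph.

\end{document}
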